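\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}

\newcommand{\ea}{\mathrm{EA}}
\newcommand{\eat}{\mathrm{EA}_{\mathsf T}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\aca}{\mathrm{ACA}}
\newcommand{\con}{\mathrm{Con}}
\newcommand{\ocon}{1\text{-}\mathrm{Con}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{{\downarrow}}
\newcommand{\W}{\mathsf W}

\begin{document}
\title{Worm Battles of Incomparable and Descending Consistency Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Natural theories are widely held to be well-ordered by consistency strength. We give counterexamples to both linearity and well-foundedness whose axioms are true statements of finite combinatorics, with no coding or self-reference. The assertion that the death of the worms of length $r$ over an alphabet does not depend on when the battle starts has, for $r=2,3,\dots$, pairwise incomparable consistency strengths over Peano arithmetic ($\pa$). Hyperarithmetical worms give extensions of $\pa$ that are incomparable over $\aca$. Over elementary arithmetic, the analogous forms of the Paris--Harrington principle for $8$ and for $11$ colours are incomparable. All three settings contain infinite sequences of sentences, each proving the $1$-consistency of the next. Such a sequence also arises from one asymptotic theorem about shortcuts in directed paths, by successively weakening its additive constant.
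\end{abstract}

\section{Introduction}

When two theories from mathematical practice are compared by consistency strength, one of them turns out to be at least as strong as the other, and infinite descent does not seem to occur \cite{Steel,Walsh}. This regularity underlies the use of ordinals to measure theories. It fails for arbitrary theories, as G\"odelian fixed points show. The question is whether it also fails within ordinary mathematics, in the sense in which Paris and Harrington \cite{PH} found incompleteness there.

Beklemishev's \emph{worms} \cite{Bek04} have so far served as evidence for the regularity. They are words that denote iterated reflection principles, and they are pre-well-ordered by consistency strength. Pakhomov and Lazar \cite{PL} recently obtained the same conclusion for a family of theories that exhausts bar induction. Worms also take part in a combinatorial battle, where at time $k$ a piece of the worm is copied $k$ times. The principle \emph{Every Worm Dies} is equivalent to the $1$-consistency of $\pa$ \cite{Bek05}. Fern\'andez-Duque, Joosten, Pakhomov, Papafilippou and Weiermann \cite{FJPPW} matched its restrictions with the fragments $\mathrm I\Sigma_n$, and its extension to letters below $\omega2$ with $\aca$.

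On the other side, Hamkins \cite{Ham} has offered cautious enumerations of set theories, and assertions about specially constructed programs, as natural counterexamples; see also \cite{HS}. The work closest to ours concerns \emph{slow consistency}, introduced by S.-D.~Friedman, Rathjen and Weiermann \cite{FRW} and studied further in \cite{HP}. It asserts the consistency of $\mathrm I\Sigma_n$ for those $n$ at which a fast-growing function converges. Rathjen \cite{Rat} used it to build long descending sequences of theories, and Freund \cite{Fre} introduced the corresponding \emph{slow reflection} principles. In all published counterexamples that we know, the axioms or their enumeration refer to proofs, to consistency, or to a program made for the purpose.

We show that counterexamples occur in finite combinatorics itself. Consider the following statement, for a fixed $r\geq2$.
\begin{quote}
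For every $n$, if all worms of length $r$ over $\{0,\dots,n\}$ die when the battle starts at time $0$, then they die whenever it starts.
\end{quote}
Added to elementary arithmetic ($\ea$), these statements give theories none of whose consistency implies that of another, even over $\pa$. Letting the alphabet in the hypothesis have $c$ more letters gives a two-parameter family. We determine its order completely: it is an infinite descending sequence of infinite antichains (Theorem~\ref{thm:worms}). Hyperarithmetical worms give the same picture for extensions of $\pa$, compared over $\aca$. In the Paris--Harrington principle, the number of colours plays the role of the length $r$ (Theorem~\ref{thm:ph}).

Our last example mentions neither termination nor large numbers. Let $\delta_C(n)$ be the least $k$ such that every directed path on $m\leq n$ vertices can be given diameter at most $k$ by adding forward edges, with at most $Cm$ edges in all. This trade-off is classical \cite{Yao,AS,BGJRW}. For each $c\geq2$ the following is a theorem.
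\begin{quote}
For every $C\geq 1$ and all sufficiently large $n$, we have $\delta_7(n)\leq\delta_C(n)+c$.
\end{quote}
Over $\ea$, the version with constant $c$ proves the $1$-consistency of the version with constant $c+4$. Multiplicative errors give a dense chain (Theorem~\ref{thm:paths}).

All of these results come from Theorem~\ref{thm:ladder}, which applies to families of functions that satisfy a stepping-up inequality. The mechanism is that of slow reflection \cite{FRW,Fre}. What we add is that ordinary combinatorial statements have this form, and that their own parameters make the resulting principles descend and cross.

\section{Preliminaries}

The language of $\ea$ includes exponentiation. We write $2^x_n$ for the tower of $n$ twos with $x$ on top, and $F^{(n)}$ for the $n$-th iterate of $F$. Theories extend $\ea$ and have elementary sets of axioms. The sentence $\ocon(T)$ says that every $\Sigma_1$ theorem of $T$ is true. Provably in $\ea$, every theory proves all true $\Sigma_1$ sentences, and adding a true $\Sigma_1$ or $\Pi_1$ sentence preserves $1$-consistency. A \emph{cut} in a model of $\ea$ will mean a nonempty initial segment closed under exponentiation. It is again a model of $\ea$, and elementary relations are absolute for it. See \cite{HaPu} for background.

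Our functions have elementary graphs, but $\ea$ need not prove them total. We write $F(x)\dn$ if $F(x)$ is defined and $F\dn$ if $F$ is total. Inside $\ea$, an inequality $u\geq v$ (or $v\leq u$) means: \emph{if $u$ is defined, then $v$ is defined and is at most $u$}. Any number of such inequalities can be chained by bounded induction, since the first term bounds the rest.

\begin{lemma}[\cite{Bek05}]\label{lem:iterate}
Let $F$ have an elementary graph and be provably nondecreasing, with $F(x)\geq2^x$. Then $\ea$ proves that if $x\mapsto F^{(x)}(x)$ is total, then $\ocon(\ea+F\dn)$.
\end{lemma}
The proof, by Herbrand's theorem, is uniform in $F$. As in \cite{Bek05,FJPPW}, we allow $F$ to depend on a number parameter.

A \emph{worm} is a finite word whose letters are ordinals below $\omega2=\omega+\omega$. The empty worm is $\top$, powers of words denote repetition, and $\mathbb W_1$ is the set of worms without the letter $0$.

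\begin{definition}
Put $\top\st k=\top$, $(0B)\st k=B$ and $(\omega B)\st k=kB$. Put $((\beta+1)B)\st k=(\beta C)^k\beta B$, where $C$ is the longest prefix of $B$ whose letters all exceed $\beta$.

The \emph{battle of $A$ from time $t$} is the sequence $A,\ A\st{t+1},\ A\st{t+1}\st{t+2},\dots$, whose terms occur at times $t,t+1,t+2,\dots$ The worm \emph{dies} if $\top$ occurs, and $H_A(t)$ is the first time at which it does.
\end{definition}
The relation $H_A(t)=s$ is elementary. A letter $0$ shields what follows it from being copied. Hence $\ea$ proves, for $C\in\mathbb W_1$ and with $\sigma$ the successor function,
\begin{equation}\label{eq:comp}
H_{A0B}(t)=H_B(H_A(t)+1),\qquad H_{1C}(t)=(H_C\circ\sigma)^{(t+2)}(t+1).
\end{equation}

We read worms as sentences in the manner of \cite{BP,FJPPW}. Let $\eat$ be $\ea$ with a truth predicate and the uniform Tarski biconditionals for arithmetical formulas. Then $\dm\alpha\varphi$ is $\Pi_{1+\alpha}$-reflection for $\eat+\varphi$, and $\alpha_1\dots\alpha_m$ stands for $\dm{\alpha_1}\dots\dm{\alpha_m}\top$. In particular $\dm1A$ is $\ocon(\eat+A)$. The theory $\eat+\{\dm n\top:n<\omega\}$ contains $\pa$, verifiably in $\ea$. The theory $\eat+\{\dm\alpha\top:\alpha<\omega2\}$ has the same arithmetical theorems as $\aca$ \cite{Hal,FJPPW}. By the soundness of the polymodal provability logic, $\ea$ verifies that $\eat$ proves:
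\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item $\alpha A\to\dm\beta\top$, for $\beta\leq\alpha$;
\item $C1A\to\dm1A$, for $C\in\mathbb W_1$;
\item $A\to\dm1A\st k$, if $k\geq1$ and the first letter of $A$ exceeds $1$.
\end{enumerate}
Every $H_A$ is total in the standard model \cite{FJPPW}. We also need the following result, which is due to Beklemishev \cite{Bek05} in the case of finite letters.

\begin{lemma}[{\cite[Section 4.3]{FJPPW}}]\label{lem:down}
$\ea\vdash\forall A\in\mathbb W_1\,(H_{A1111}\dn\to\dm1A)$.
\end{lemma}
It is stated there for a function $h_A$ that counts steps, with $H_A(t)=t+1+h_A(t+1)$. By the monotonicity of $h_A$ proved there, $h_A\dn$ and $H_A\dn$ are equivalent in $\ea$.

\section{Ladders and Consistency Strength}

We first isolate what our examples have in common.

\begin{definition}
A \emph{ladder} consists of a number $k_0$, total functions $F_k(t)$ and $d(k)$ with elementary graphs, and a uniformly axiomatized chain of sound theories $T\subseteq R_{k_0}\subseteq R_{k_0+1}\subseteq\cdots$. We require that $\ea$ prove these inclusions and, for all $k\geq k_0$ and $s\leq t$,
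\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=*]
\item $F_{k+1}(t)\geq F_k(t)\geq F_k(s)\geq2^s$ and $d(k)\geq k$;
\item $d(k+1)\geq F_k^{(k)}(d(k))$;
\item $F_{k+1}\dn\to\ocon(R_k+F_k\dn)$.
\end{enumerate}
We put $R=\bigcup_kR_k$. A \emph{gauge} is an unbounded elementary function $f$ which, provably in $\ea$, is nondecreasing and satisfies $k_0\leq f(k)\leq k$ for $k\geq k_0$. It determines the true sentence
\[\W_f:\qquad\forall k\geq k_0\ \big(d(k)\dn\to F_{f(k)}\dn\big).\]
\end{definition}

Each standard instance of $d(k)\dn$ is a true $\Sigma_1$ sentence, so $\ea+\W_f$ proves $F_j\dn$ for every standard $j\geq k_0$. Thus finitely many values of $f$ make no difference to $\W_f$, and we specify gauges only for large arguments.

\begin{definition}
Given theories $T$ and $R$, we say that $\varphi$ \emph{dominates} $\psi$ if
\[\ea+\varphi\vdash\psi\wedge\ocon(T+\psi).\]
We say that $\varphi$ \emph{falls short of} $\psi$ if $R+\varphi+\con(T+\varphi)$ does not prove $\con(\ea+\psi)$, and also fails to prove some $\Pi_1$ theorem of $\ea+\psi$.
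\end{definition}

If $\varphi$ is true and dominates $\psi$, then $T+\varphi$ has strictly greater consistency strength than $T+\psi$, by G\"odel's theorem. If each of two sentences falls short of the other, then $R$ proves neither implication between $\con(T+\varphi)$ and $\con(T+\psi)$.

\begin{theorem}\label{thm:ladder}
Let $f$ and $g$ be gauges for a ladder.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\ea\vdash\forall k\geq k_1\ g(k)<f(k)$ for some $k_1\geq k_0$, then $\W_f$ dominates $\W_g$.
\item If $f(k)<g(k)$ for infinitely many $k$, then $\W_f$ falls short of $\W_g$.
\end{enumerate}
\end{theorem}

\subsection{From a larger gauge to 1-consistency}

In a model where the domain of $d$ has a last element, $\W_f$ amounts to the totality of a single function.

\begin{lemma}[$\ea$]\label{lem:last}
Let $k\geq k_0$. If $d(k+1)$ is undefined and $F_{f(k)+1}\dn$, then $\ocon(T+\W_f)$.
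\end{lemma}
\begin{proof}
By (L3), $R_{f(k)}+F_{f(k)}\dn$ is $1$-consistent. It remains so when we add the true $\Pi_1$ sentence that $d(k+1)$ is undefined. The resulting theory contains $T$. It proves that $d(j)\dn$ implies $j\leq k$, by (L2), and hence $F_{f(j)}\dn$, by (L1). So it proves $\W_f$.\qed
\end{proof}

We can reach this situation by passing to a cut.

\begin{lemma}\label{lem:cut}
Let $\mathcal M\models\ea$, let $k\in\mathcal M$ be nonstandard, and suppose that $d(k+1)$ is defined in $\mathcal M$. Then some cut contains $d(k)$, omits $d(k+1)$, and satisfies $F_k\dn$.
\end{lemma}
\begin{proof}
By (L2), the elements $y_j=F_k^{(j)}(d(k))$ exist for all standard $j$ and lie strictly below $d(k+1)$. If $x\leq y_j$, then $2^x\leq F_k(x)\leq y_{j+1}$ by (L1). So the elements that lie below some $y_j$ form the required cut.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ladder}(i)]
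That $\W_f$ implies $\W_g$ follows from (L1). Let $\mathcal M\models\ea+\W_f$, and let $p\in\mathcal M$ be a proof in $T+\W_g$ of a $\Sigma_1$ sentence $\theta$. We show that $\theta$ is true in $\mathcal M$. If $p$ is standard, this holds because $T+\W_g$ is sound.

Otherwise let $k\geq k_1$ be least such that $d(k)\leq p$ fails. It exists by (L1) and bounded minimization. It is nonstandard, and $d(k-1)$ is defined.

Suppose that $d(k+1)$ is undefined. Then for some $j\in\{k-1,k\}$, the value $d(j)$ is defined and $d(j+1)$ is not. Now $\W_f$ gives $F_{f(j)}\dn$, hence $F_{g(j)+1}\dn$, and Lemma~\ref{lem:last} shows that $\theta$ is true.

Suppose that $d(k+1)$ is defined. Then $p<d(k)$, so the cut of Lemma~\ref{lem:cut} contains $p$. Since $g(k)+1\leq f(k)\leq k$, this cut satisfies the hypotheses of Lemma~\ref{lem:last} for $g$. Thus $\theta$ is true in the cut, and therefore in $\mathcal M$.\qed
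\end{proof}

\subsection{From a gap between gauges to a separating model}

For part (ii) we place an inconsistency just above $d(c)$, at an index $c$ where $f(c)<g(c)$. We use the finite G\"odel sentence of H.~Friedman and Pudl\'ak \cite{Pud}. Short inconsistencies were put into models by Kraj\'\i\v cek and Pudl\'ak \cite{KP}, and this method was applied to slow consistency in \cite{FRW}.

\begin{proof}[of Theorem~\ref{thm:ladder}(ii)]
The set $X=\{k\geq k_0:f(k)<g(k)\}$ is elementary and infinite. Define
\[\eta(x):\quad F_{f(x)}\dn\ \wedge\ \big(d(x+1)\dn\ \vee\ \con(T+\W_f)\big),\]
and let $U(x)$ be the theory $R_{f(x)}+\eta(\bar x)$. It is sound for standard $x$. We claim that
\begin{equation}\label{eq:U}
\ea\vdash\forall x\geq k_0\ \big(F_{f(x)+1}\dn\to\con(U(x))\big).
\end{equation}
Indeed, under the hypothesis $R_{f(x)}+F_{f(x)}\dn$ is $1$-consistent by (L3). By Lemma~\ref{lem:last}, one of the two disjuncts in $\eta(x)$ is true. That disjunct is $\Sigma_1$ or $\Pi_1$, so it can be added consistently. It follows from \eqref{eq:U} that $\ea+\W_g$ proves the $\Pi_1$ sentence
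\[\pi:\qquad\forall x\in X\ \big(d(x)\dn\to\con(U(x))\big).\]

By the fixed point lemma, choose $\gamma(x)$ equivalent in $\ea$ to
\[\forall y\ \big(d(x)=y\to\text{no $p\leq y$ is a $U(x)$-proof of }\gamma(\bar x)\big).\]
For standard $n\geq k_0$ the sentence $\gamma(\bar n)$ is true, since otherwise it would be a false theorem of $U(n)$.

We claim that $R$ has a model $\mathcal K$ with a nonstandard element $c\in X$ that satisfies $\eta(c)\wedge\neg\gamma(c)$. If not, compactness gives an $m$ such that
\[R_m\vdash\forall x>\bar m\ \big(x\in X\wedge\eta(x)\to\gamma(x)\big).\]
For large $n\in X$ we have $R_m\subseteq U(n)$. Instantiate this fixed proof at $\bar n$, verify the elementary facts $\bar n>\bar m$ and $\bar n\in X$, and use the axiom $\eta(\bar n)$. This gives a $U(n)$-proof of $\gamma(\bar n)$ whose code is bounded by an elementary function of $n$. But $d(n+1)\geq2^n_n$ by (L1) and (L2), so for large $n\in X$ the code is below $d(n)$. This contradicts the truth of $\gamma(\bar n)$ and proves the claim.

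In $\mathcal K$ the value $d(c)$ is defined and bounds a $U(c)$-proof of $\gamma(\bar c)$. So every cut that contains $d(c)$ satisfies the $\Sigma_1$ statement $\neg\gamma(c)$. By provable $\Sigma_1$-completeness, every such cut satisfies $\neg\con(U(c))$. This includes $\mathcal K$ itself, so $\mathcal K\models\neg\pi$. Since $\ea+\W_g$ proves $\pi$, another use of $\Sigma_1$-completeness gives $\mathcal K\models\neg\con(\ea+\W_g)$.

If $d(c+1)$ were defined in $\mathcal K$, Lemma~\ref{lem:cut} would give a cut that contains $d(c)$ and satisfies $F_c\dn$. As $f(c)+1\leq g(c)\leq c$, this cut would satisfy $\con(U(c))$ by \eqref{eq:U}, which is impossible. Hence $d(c+1)$ is undefined. Now $\eta(c)$ yields both $\W_f$ and $\con(T+\W_f)$ in $\mathcal K$.\qed
\end{proof}

\subsection{Interleaving and inverse functions}

Our antichains come from merging two families of functions into one ladder. For $i\in\{0,1\}$ and $c\geq0$, let $\mathsf V_{i,c}$ say that $d(k+2c)\dn\to F_k\dn$ for all $k\geq k_0$ of parity $i$.

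\begin{corollary}\label{cor:inter}
If $c<c'$, then $\mathsf V_{i,c}$ dominates $\mathsf V_{i',c'}$. If $c\geq c'$ and $(i,c)\neq(i',c')$, then $\mathsf V_{i,c}$ falls short of $\mathsf V_{i',c'}$.
\end{corollary}
\begin{proof}
Over $\ea$, the sentence $\mathsf V_{i,c}$ is equivalent to $\W_f$, where $f(k)$ is whichever of $k-2c$ and $k-2c-1$ has parity $i$. Such a gauge with smaller $c$ lies strictly above one with larger $c$. The two gauges with the same $c$ exceed each other alternately. Apply Theorem~\ref{thm:ladder}.\qed
\end{proof}

Principles of this kind can also be phrased as asymptotic inequalities. Let $\Phi_k(t)$ and $e(k)$ be total functions with elementary graphs, provably nondecreasing in each argument, and provably at least $k$ when $t\geq1$. Let $\ell(N)$ be the least $k$ for which $e(k)\leq N$ fails, and let $\ell_t(N)$ be the least $k$ for which $\Phi_k(t)\leq N$ fails.

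\begin{lemma}\label{lem:inverse}
Suppose that $\ea\vdash\forall k\geq k_0\ e(k+a)\geq\Phi_k(e(k))$ for some constants $a$ and $k_0$. Let $u$ be elementary and provably nondecreasing, with $u(k)\geq k+a$ provably. Then the following are equivalent in $\ea$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for all $k$, if $e(u(k))\dn$ then $\Phi_k\dn$;
\item for every $t\geq1$ and all sufficiently large $N$, $\ell(N)\leq u(\ell_t(N))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By monotonicity, the inequality in (ii) says that
\begin{equation}\label{eq:inv}
e(u(k))\leq N\ \to\ \Phi_k(t)\leq N\qquad\text{for all }k.
\end{equation}
So (ii) implies (i). Assume (i), fix $t$, and let $j\geq k_0$ be least such that $e(j)\leq t$ fails. If $k\geq j$ and $e(k+a)$ is defined, then $e(k)>t$, and so $e(k+a)\geq\Phi_k(t)$. Thus the implication in \eqref{eq:inv} holds for all $k\geq j$ and all $N$.

If $e(j+a)$ is defined, it bounds $\Phi_k(t)$ for all $k\leq j$, and \eqref{eq:inv} holds for $N\geq e(j+a)$. Otherwise one of $j-1,\dots,j+a-1$ is the last argument at which $e$ is defined. Then there is a largest $k$ with $e(u(k))\dn$. By (i), $\Phi_k(t)$ is defined for this $k$, and \eqref{eq:inv} holds for $N\geq\Phi_k(t)$.\qed
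\end{proof}

\section{Worm Battles below and beyond $\pa$}

Let $\lambda$ be $0$ or $\omega$. For $r\geq2$ and $c\geq0$, let $\mathsf S^\lambda_{r,c}$ be the following sentence.
\begin{quote}
For every $n$, if all worms of length $r$ over $\{\lambda,\dots,\lambda+n+c\}$ die from time $0$, then all worms of length $r$ over $\{\lambda,\dots,\lambda+n\}$ die from every time.
\end{quote}

\begin{theorem}\label{thm:worms}
Let $(\lambda,T,R)$ be $(0,\ea,\pa)$ or $(\omega,\pa,\aca)$, and let $r,r'\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c<c'$, then $\mathsf S^\lambda_{r,c}$ dominates $\mathsf S^\lambda_{r',c'}$.
\item If $c\geq c'$ and $(r,c)\neq(r',c')$, then $\mathsf S^\lambda_{r,c}$ falls short of $\mathsf S^\lambda_{r',c'}$.
\end{enumerate}
Consequently, the implication $\con(T+\mathsf S^\lambda_{r,c})\to\con(T+\mathsf S^\lambda_{r',c'})$ is provable in $\ea$ if $c<c'$ or $(r,c)=(r',c')$, and is unprovable in $R$ in all other cases.
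\end{theorem}

The theories $\pa+\mathsf S^\lambda_{r,c}$ are ordered in the same way by interpretability, since interpretations between extensions of $\pa$ preserve $\Pi_1$ theorems \cite{HaPu}. To prove the theorem we show that any two lengths can be merged into a ladder.

\subsection{Comparing battles}

We extend the monotonicity lemma of \cite{FJPPW} to an embedding with a gap condition, of the kind studied in \cite{SS}.

\begin{definition}
For $B=\beta_1\dots\beta_m$, we write $B\sqsubseteq_tA$ if $A=DE_1\dots E_mD'$, where each $E_i$ is a nonempty word with all letters at least $\beta_i$, and $\beta_i\leq t$ whenever $\beta_i$ is finite and the last letter of $E_i$ is infinite. We call $E_i$ the \emph{image} of $\beta_i$.
\end{definition}

\begin{lemma}[$\ea$]\label{lem:mono}
If $B\sqsubseteq_tA$ and $s\leq t$, then $H_A(t)\geq H_B(s)$.
\end{lemma}
\begin{proof}
Assume that $H_A(t)$ is defined and $B\neq\top$. A step applied to $\alpha E$ leaves $E$ as a suffix. If $\alpha$ is a successor, the letter just before this suffix becomes $\alpha-1$. If $\alpha=\omega$, it becomes the new time, which exceeds $t$. Since the battle ends, the last letter of $E_1$ therefore passes through the value $\beta_1$, and it can leave that value only when it is the first letter of the worm. So at some time $t'\geq t$ the battle of $A$ reaches $A'=\beta_1E_2\dots E_mD'$.

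We claim that $B\st{s+1}\sqsubseteq_{t'+1}A'\st{t'+1}$. This is immediate if $\beta_1$ is $0$ or $\omega$. Let $\beta_1=\beta+1$, and let $\beta_2\dots\beta_j$ be the longest run of letters above $\beta$ that follows it in $B$. The corresponding run in $A'$ is $E_2\dots E_jG$, for some word $G$ with letters above $\beta$. Thus
\begin{align*}
B\st{s+1}&=(\beta\beta_2\dots\beta_j)^{s+1}\,\beta\beta_2\dots\beta_m,\\
A'\st{t'+1}&=(\beta E_2\dots E_jG)^{t'+1}\,\beta E_2\dots E_mD'.
\end{align*}
Use only the last $s+1$ of the $t'+1$ periods. Give the first displayed $\beta$ the image $\beta$, each later one the image $G\beta$, and each copy of $\beta_i$ the image $E_i$. This proves the claim.

So each step in the battle of $B$ is matched by at least one step in the battle of $A$, with the hypotheses preserved. The lemma follows by induction on the number of steps. This induction is bounded, since all times involved are at most $H_A(t)$.\qed
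\end{proof}

\begin{lemma}[$\ea$]\label{lem:growth}
Let $\alpha=\lambda+n$ with $n\geq3$, and let $C$ be the word $\alpha^s$ with $s\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H_C(t)\geq n+1$ and $H_C(t)\geq2^t$.
\item $H_{\alpha C}(t)\geq H_C^{(y)}(y)$ for $y=H_C(t)$, and $H_{\alpha C}(t)\geq H_{C1C1111}(t)$.
\item If $s\leq n$, then $H_{(\alpha+1)(\alpha+1)}(t)\geq H_C(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:mono} and \eqref{eq:comp} throughout.

(i) Until it reaches $\lambda$, the last letter drops by at most one in each step. This gives the first bound, in fact for all $n$. Next, $H_1(t)=2t+3$, so $H_{11}(t)\geq2^t$. The second bound follows because $11\sqsubseteq_{t+1}C\st{t+1}$.

(ii) At time $t+2$ the worm $\alpha C$ has become
\[A^*=\big((\alpha-2)\,C\,((\alpha-1)C)^{t+1}\big)^{t+3}.\]
This is a concatenation $\beta_1C\beta_2C\beta_3C\dots$ of at least six words, with all $\beta_i\geq1$. We have $C01C\sqsubseteq_{t+2}A^*$, where $0$ has image $\beta_2$ and $1$ has image $C\beta_3$. Hence $H_{\alpha C}(t)\geq H_{1C}(y+1)\geq H_C^{(y)}(y)$. Also $C1C1111\sqsubseteq_{t+2}A^*$, letter by letter from the first $C$ on.

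(iii) At time $t+1$ the worm is $(\alpha(\alpha+1))^{t+2}$. The worm $\alpha0(\alpha+1)$ embeds in it, with $(\alpha+1)\alpha$ as the image of $0$. Put $y=H_\alpha(t)$. Then
\[H_{(\alpha+1)(\alpha+1)}(t)\geq H_{\alpha+1}(y+1)=H_{\alpha^{y+3}}(y+2)\geq H_C(t),\]
since $y\geq t$ and $y\geq s$ by (i).\qed
\end{proof}

\subsection{From 1-consistency to termination}

We need a converse to Lemma~\ref{lem:down}. The one in \cite[Section 4.2]{FJPPW} raises every letter by one, which is too coarse to tell two lengths apart. The following variant of that L\"ob argument avoids the shift.

\begin{lemma}\label{lem:up}
$\ea\vdash\forall A\in\mathbb W_1\,(\dm1A\to H_A\dn)$.
\end{lemma}
\begin{proof}
Call this sentence $\varphi$. By L\"ob's theorem we may reason in $\ea$ under the assumption that $\ea$ proves $\varphi$. Let $A\in\mathbb W_1$ be nonempty, assume $\dm1A$, and fix $t$.

If $A=1C$, then the sentence $A$ is $\dm1C$. So $\eat+A$ proves $H_C\dn$, by $\varphi$. Applying this $t+2$ times in \eqref{eq:comp}, it proves $H_A(\bar t)\dn$.

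Otherwise $A'=A\st{t+1}$ lies in $\mathbb W_1$. By (R3) and $\varphi$, the theory $\eat+A$ proves $H_{A'}\dn$, and so again $H_A(\bar t)\dn$.

In both cases this $\Sigma_1$ sentence is true, because $\eat+A$ is $1$-consistent.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:worms}]
Fix two lengths $2\leq r_0<r_1$ among which $r$ and $r'$ occur. For $k=2n+i$ with $i\in\{0,1\}$, put
\begin{gather*}
A_k=(\lambda+n)^{r_i},\qquad F_k=H_{A_k},\qquad d(k)=F_k(0),\\
R_k=T+\eat+\{\dm\beta\top:\beta\leq\lambda+n\}.
\end{gather*}
We check that this is a ladder with $k_0=2r_1+2$. Let $k\geq k_0$, $\alpha=\lambda+n$ and $C=A_k$. Then
\begin{equation}\label{eq:step}
F_{k+1}(t)\geq H_{\alpha C}(t).
\end{equation}
For even $k$, this holds because $\alpha C$ is a prefix of $A_{k+1}$. For odd $k$, the worm $A_{k+1}$ begins with $(\alpha+1)(\alpha+1)$, and Lemma~\ref{lem:growth}(iii) applies with $s=r_1+1\leq n$.

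By Lemma~\ref{lem:growth}(ii), applied to $A_k$ with one letter removed, and by part (i), we have $d(k)\geq2^{n+1}\geq k$. The rest of (L1) and (L2) now follows from \eqref{eq:step} and Lemmas~\ref{lem:mono} and~\ref{lem:growth}.

For (L3), assume $F_{k+1}\dn$. Then $H_{C1C1111}\dn$, by \eqref{eq:step} and Lemma~\ref{lem:growth}(ii). So $\eat+C1C$ is $1$-consistent, by Lemma~\ref{lem:down}. By (R1) this theory contains $R_k$, including $\pa$ when $\lambda=\omega$. By (R2) it proves $\dm1C$, and hence $F_k\dn$ by Lemma~\ref{lem:up}. This gives (L3).

By Lemma~\ref{lem:mono}, all worms of length $r_i$ over $\{\lambda,\dots,\lambda+n\}$ die from time $t$ exactly when $(\lambda+n)^{r_i}$ does. So $\mathsf S^\lambda_{r_i,c}$ is equivalent in $\ea$ to $\mathsf V_{i,c}$; the finitely many instances below $k_0$ follow from later ones. Finally, $\bigcup_kR_k$ proves every arithmetical theorem of $\pa$ if $\lambda=0$, and of $\aca$ if $\lambda=\omega$. The theorem follows from Corollary~\ref{cor:inter}.\qed
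\end{proof}

\begin{remark}
Let $\ell_t(N)$ be the least $n$ such that some worm of length $r$ over $\{\lambda,\dots,\lambda+n\}$, started at time $t$, has not died by time $N$. Lemmas~\ref{lem:growth} and~\ref{lem:inverse}, with $a=1$, show that for $c\geq1$ the sentence $\mathsf S^\lambda_{r,c}$ is equivalent in $\ea$ to: for every $t$ and all sufficiently large $N$, we have $\ell_0(N)\leq\ell_t(N)+c$.
\end{remark}

\section{Beyond Worm Battles}

In this section $T=R=\ea$. By Lemma~\ref{lem:iterate}, a ladder then requires only lower bounds on growth, and these come from explicit constructions.

\subsection{The Paris--Harrington principle}

Let $n\geq2$. Call a colouring of the $n$-element subsets of an interval \emph{bad} if it has no homogeneous set $Y$ with $|Y|>n$ and $|Y|\geq\min Y$. Let $P^n_r(t)$ be the least $N$ such that $[t,N]$ has no bad colouring with $r$ colours. This function is total \cite{PH}, has an elementary graph, and is nondecreasing in $r$ and $t$. Let $\mathsf{PH}_{r,c}$ be the sentence
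\[\text{for all $n\geq2$, if $P^{n+c}_r(0)$ exists, then $P^n_r(t)$ exists for every $t$.}\]

\begin{theorem}\label{thm:ph}
Let $r,r'\geq8$ be equal or differ by at least $3$. If $c<c'$, then $\mathsf{PH}_{r,c}$ dominates $\mathsf{PH}_{r',c'}$. If $c\geq c'$ and $(r,c)\neq(r',c')$, then it falls short of $\mathsf{PH}_{r',c'}$. In particular, $\ea+\mathsf{PH}_{8,0}$ and $\ea+\mathsf{PH}_{11,0}$ have incomparable consistency strength over $\ea$.
\end{theorem}

The colourings below are of familiar kinds. The third follows \cite{PH}, and the fourth uses the stepping-up technique of Erd\H os and Hajnal \cite{GRS}. Write $\rho(n,r)$ for the ordinary Ramsey number for $n$-sets, $r$ colours and homogeneous sets of size $n+1$.

\begin{lemma}[$\ea$]\label{lem:ph}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P^n_{r+2}(t)\geq P^n_r(P^n_r(t))$.
\item $P^n_{r+1}(x)\geq(P^n_r)^{(q)}(x)$, if $q\geq1$ and $qn\leq x$.
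\item $P^{n+1}_2(x)\geq P^n_r(x)$, if $x\geq\rho(n,r)$.
\item $P^n_4(0)\geq2^{n-2}$, if $n\geq4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take bad $r$-colourings of adjacent intervals $I$ and $J$. Give each $n$-set that meets both one of two new colours, according to the parity of its intersection with $I$. Consider an $(n+1)$-set that meets both intervals. Deleting a point of $I$ and deleting a point of $J$ give two $n$-sets of different parities, at least one of which meets both intervals. They have different colours. So the colouring of $I\cup J$ is bad.

(ii) Take bad $r$-colourings of $q$ consecutive intervals, the first beginning at $x$. Give one new colour to all $n$-sets not contained in a single interval. A set of more than $n$ points that is homogeneous in an old colour lies in one interval. A set homogeneous in the new colour has at most $q(n-1)<x$ points. So the colouring is bad.

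(iii) Given a bad $r$-colouring of $[x,N]$, colour each $(n+1)$-set by whether it is homogeneous. A set all of whose $(n+1)$-subsets are homogeneous is homogeneous. A set none of whose $(n+1)$-subsets is homogeneous has fewer than $\rho(n,r)\leq x$ points. So the new colouring is bad.

(iv) For $x_1<x_2<\dots<2^{n-2}$, let $b_i$ be the highest binary place at which $x_i$ and $x_{i+1}$ differ. Consecutive $b_i$ are distinct. Colour an $n$-set by the direction of the longest monotone initial run of the $b_i$ and by the parity of its length. For an $(n+1)$-set this run has length $L$ with $2\leq L\leq n-2$. Deleting the last point leaves the run unchanged. Deleting the first point shortens it by one if $L\geq3$, and reverses its direction if $L=2$. So no $(n+1)$-set is homogeneous.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ph}]
Fix $r_0\geq8$ and $r_1\geq r_0+3$ among which $r$ and $r'$ occur. We argue in $\ea$, for $n$ above a suitable constant, and cite the parts of Lemma~\ref{lem:ph}.

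Since $P^n_1(x)\geq2x-1$, part (ii) gives $P^n_2(x)\geq2^{\lfloor x/n\rfloor}$ for $x\geq n$. Hence $P^n_2(P^n_2(x))\geq2^x$ for $x\geq n^3$, and (ii) with $q=n^2$ gives $P^n_3(x)\geq2^x_{\lfloor n^2/2\rfloor}$. By (iv), $P^n_4(t)\geq\max(t,n^3)$. So (i) yields
\begin{equation}\label{eq:six}
P^n_6(t)\geq2^{\max(t,n^3)}_{\lfloor n^2/2\rfloor}.
\end{equation}
The usual proof of Ramsey's theorem gives $\rho(n,r_1+3)\leq2^n_{3n}$. Therefore (i), (iii) and \eqref{eq:six} give
\begin{equation}\label{eq:exp}
P^{n+1}_{r_0}(t)\geq P^{n+1}_2(P^{n+1}_6(t))\geq P^n_{r_1+3}(t).
\end{equation}

For $k=2n+i$, put $F_k=P^n_{r_i}$ and $d(k)=F_k(0)$. We have $F_{k+1}(t)\geq P^n_{r_i+3}(t)$, by the choice of $r_1$ if $i=0$ and by \eqref{eq:exp} if $i=1$. By (i) and (ii),
\[F_{k+1}(t)\geq F_k^{(\lfloor y/n\rfloor)}(y),\qquad\text{where }y=F_k(t).\]
By \eqref{eq:six}, $y\geq2^t$ and $y\geq n^3$. This gives (L1) and (L2). It also gives $F_{k+1}(nt)\geq F_k^{(t)}(t)$, so (L3) holds by Lemma~\ref{lem:iterate}. Finally, $\mathsf{PH}_{r_i,c}$ is equivalent to $\mathsf V_{i,c}$, since by (iii) the finitely many instances with small $n$ follow from later ones. Apply Corollary~\ref{cor:inter}.\qed
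\end{proof}

\subsection{Shortcuts in directed paths}

A \emph{$k$-shortcutting} of $\{1,\dots,n\}$ is a set of edges $(i,j)$ with $i<j$ in which every vertex reaches every later vertex along at most $k$ edges. Let $s(n,k)$ be the least size of one, with $s(n,0)=\infty$ for $n\geq2$. For each fixed $k$ the ratio $s(n,k)/n$ is unbounded \cite{Yao,AS}; see \cite{LMS} for an explicit bound.

For $C\geq1$, the number $\delta_C(n)$ is the least $k$ such that $s(m,k)\leq Cm$ for all $m\leq n$. Let $u$ be elementary and, provably in $\ea$, nondecreasing with $u(k)\geq k+2$. Define
\[\mathsf G_u:\qquad\text{for every $C\geq1$ and all sufficiently large $n$,}\quad\delta_7(n)\leq u(\delta_C(n)).\]

\begin{theorem}\label{thm:paths}
Each $\mathsf G_u$ is true. If $u$ and $v$ are two such functions, and $\ea$ proves $v(k)>u(k+3)$ for all $k$ above some constant, then $\mathsf G_u$ dominates $\mathsf G_v$. In particular:
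\begin{enumerate}[label=\textup{(\roman*)}]
\item each theory in the sequence $\ea+\mathsf G_{k+2},\ \ea+\mathsf G_{k+6},\ \ea+\mathsf G_{k+10},\dots$ proves the $1$-consistency of the next;
\item for rationals $1\leq p<q$, the theory $\ea+\mathsf G_{\lfloor pk\rfloor+2}$ proves the $1$-consistency of $\ea+\mathsf G_{\lfloor qk\rfloor+2}$.
\end{enumerate}
\end{theorem}

Let $N_k(C)$ be the least $n$ with $s(n,k)>Cn$. This function is total, has an elementary graph, and is nondecreasing in $k$ and $C$. Clearly $N_1(C)=2C+2$. The path itself shows that $N_k(1)\geq k+2$. The next lemma is the standard construction with hubs \cite{Yao,AS}.

\begin{lemma}[$\ea$]\label{lem:hubs}
For $k,C\geq1$, we have $N_{k+2}(C+3)\geq N_k(N_{k+2}(C))$.
\end{lemma}
\begin{proof}
Let $n=N_{k+2}(C+3)$ and $b=N_{k+2}(C)\leq n$. Call the $m=\lfloor n/b\rfloor$ multiples of $b$ \emph{hubs}. The other vertices form runs of length less than $b$, which have $(k+2)$-shortcuttings with at most $Cn$ edges in all. Join each of these vertices to the nearest hub on either side, where there is one, using at most $2n$ edges. Add an optimal $k$-shortcutting of the hubs.

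The result is a $(k+2)$-shortcutting, so $(C+3)n<(C+2)n+s(m,k)$. Hence $s(m,k)>n\geq bm$, and $N_k(b)\leq m\leq n$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:paths}]
We argue in $\ea$. Iterating Lemma~\ref{lem:hubs} gives
\begin{equation}\label{eq:hubs}
N_{k+2}(C+3q)\geq N_k^{(q)}(N_{k+2}(C)).
\end{equation}
Put $e(k)=N_k(7)$. For $k\geq3$, the case $C=1$, $q=2$ gives $e(k+2)\geq N_k(N_k(k+4))$. Therefore
\begin{equation}\label{eq:seven}
e(k+2)\geq N_k(e(k))\qquad\text{and}\qquad e(k+2)\geq4k.
\end{equation}
So Lemma~\ref{lem:inverse} applies with $\Phi_k=N_k$ and $a=2$. It shows that $\mathsf G_u$ is equivalent to $\forall k\,(e(u(k))\dn\to N_k\dn)$, which is true.

We check that $F_j=N_{2j}$ and $d(j)=e(2j+2)$ form a ladder for large $j$. By \eqref{eq:hubs}, $N_3(3q+1)\geq2^q$ and $N_5(C+6)\geq N_3(N_3(C))$. So $N_5(C)\geq2^C$ for all $C$ above a constant. Since $N_k(1)\geq k+2$, we have $N_k(C)\geq2^C$ for all $C$ once $k$ is large enough. This gives (L1). By \eqref{eq:seven} we have $d(j)\geq8j$, and so $N_{2j+2}(d(j)-3j)\geq2(d(j)-3j)\geq d(j)$. Now \eqref{eq:seven} and \eqref{eq:hubs} give
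\[d(j+1)\geq N_{2j+2}(d(j))\geq F_j^{(j)}\big(N_{2j+2}(d(j)-3j)\big)\geq F_j^{(j)}(d(j)),\]
which is (L2). Also $F_{j+1}(4t)\geq F_j^{(t)}(t)$ by \eqref{eq:hubs}, so (L3) holds by Lemma~\ref{lem:iterate}.

For large $j$, let $f(j)$ be the largest $i$ with $u(2i)\leq2j+2$, and let $g(j)=f(j)-1$. Both are gauges, and $\mathsf G_u$ implies $\W_f$. By Theorem~\ref{thm:ladder}(i), it remains to show that $\W_g$ implies $\mathsf G_v$.

Let $k$ be large and let $e(v(k))$ be defined. Choose $j$ with $2j+2\in\{v(k)-1,v(k)\}$, so that $d(j)$ is defined. For $i=\lceil k/2\rceil+1$ we have $u(2i)\leq u(k+3)\leq2j+2$. Hence $2g(j)\geq k$, and $\W_g$ gives $N_k\dn$. The finitely many small $k$ are covered because $\W_g$ proves $F_j\dn$ for each large standard $j$.\qed
\end{proof}

\section{Concluding remarks}

Consistency strength is neither linear nor well-founded on short, true statements of finite combinatorics. Incomparability comes from changing the length of a worm or the number of colours, and descent from weakening the constant in an asymptotic inequality. Naturalness has no mathematical definition, so no theorem can settle the informal thesis. But a version of the thesis that survives must exclude these statements, and banning coding and self-reference from the axioms will not do that. Self-reference enters only in our proofs.

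The examples live just below a classical independent principle. For instance, all the sentences $\mathsf S^0_{r,c}$ become theorems once we assume that every worm dies. They do not conflict with the well-foundedness theorems of Pakhomov and Walsh \cite{PW}, which concern reflection principles stronger than $1$-consistency.

We do not know whether Theorem~\ref{thm:ph} holds for all $r,r'\geq2$, or with $R=\pa$. It would also be of interest to find ladders with equally simple definitions for which $T$ is a set theory. By Theorem~\ref{thm:ladder}, they would give combinatorial counterexamples among the extensions of $\mathrm{ZFC}$.

\end{document}
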